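# Minimax reconstruction of partially observed functional data from few or no complete curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the optimal linear reconstruction of a partially observed curve can be learned when most or all training curves are incomplete themselves. Under polynomial eigenvalue decay and pairwise overlap of the observation sets, we obtain the minimax rate as a function of the numbers of complete and incomplete curves. No finite rank, eigengaps or differentiability are required. The bounds match up to constants, except for a logarithm on one line of exponents. For regression operators, the effective sample size above a phase transition is a weighted geometric mean of the number of complete curves and the total sample size. The two kinds of curves together can therefore yield a polynomially faster rate than either kind alone. An explicit estimator attains the rate. For processes of Sobolev type, we show that complete curves are not needed at all.

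*Keywords:* effective sample size, incomplete training data, minimax rates, multivariate functional data, partially observed.

## 1 Introduction

Curves recorded by instruments often have gaps, and the other curves in the sample are used to learn how to fill them. Kraus (2015) estimates the covariance from all available pairs of values and applies ridge regression. Kneip and Liebl (2020) show that the optimal linear reconstruction is in general an unbounded operator, and derive rates in a setting where complete curves exist. Kraus and Stefanucci (2020) extend the consistency of ridge reconstruction to unbounded operators. Ofner and Hörmann (2023) add functional covariates and obtain uniform rates from factor models of growing rank. They fit these models to the complete curves, which are assumed to form a fixed fraction of the sample.

Complete curves can be scarce. In the accelerometry data of Šmajserová et al. (2026), about 70% of the trajectories have gaps. This raises the question of how many complete curves are needed, and what an incomplete curve is worth.

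The answer is simplest for regression operators. Suppose that $T_C$ out of $T$ curves are complete, that the others have gaps of fixed length, and that the eigenvalues are $O(k^{-1/\alpha})$. Then the minimax excess mean squared error is of order

$$
\min\Big\{T^{-1/2},\ \big(T_C^{\,1-\alpha}\,T^{\alpha}\big)^{-1/(1+\alpha)}\Big\}. \tag{1}
$$

Take $\alpha=1/2$ and $T_C=T^{3/4}$. No method that uses only the complete curves, or only the incomplete ones, improves on $T^{-1/2}$. The whole sample gives $T^{-7/12}$. Our contributions are as follows.

- We prove matching upper and lower bounds for bounded and unbounded reconstruction operators and for any number of complete curves, including none. The estimator decides, for each pair of learned directions, which curves should supply their covariance.
- We give a condition under which incomplete curves alone attain the complete-data rate. It holds for Brownian motion and Matérn processes, but can fail for factor models of bounded rank.

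For complete samples, the rate reduces to the one familiar from ridge and functional regression (Caponnetto and De Vito, 2007; Cai and Yuan, 2012). The closest multivariate work concerns linear models with blockwise missing covariates (Yu et al., 2020; Xue et al., 2021), for which Risebrow and Berrett (2026) give minimax results. The geometric mean in (1) is caused by eigenvalues tending to zero and appears to be new. We do not treat snippets, for which parts of the covariance are never observed (Descary and Panaretos, 2019).

Section 2 describes the model. Section 3 presents the estimator and its rates, and Section 4 the lower bound. Section 5 treats processes of Sobolev type. All proofs are in the supplementary material.

## 2 Setup and notation

### 2.1 Multivariate functional data

Let $\mathcal X=(X^{(0)},\dots,X^{(D)})$ be a centered continuous random function on $[0,1]$, with target $X=X^{(0)}$ and $D\ge0$ fully observed covariates. For the curve to be reconstructed, the target is seen on a set $O$ and missing on $M=[0,1]\setminus O$. The available information is

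$$
W=(X\mathbf 1_O,X^{(1)},\dots,X^{(D)})\in\mathcal H=L^2([0,1])^{D+1}.
$$

Let $\Gamma$ be the covariance operator of $W$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and scores $\xi_k^O$.

We write $\|\cdot\|$ for Hilbert and operator norms, $\|Z\|_q=(E\|Z\|^q)^{1/q}$, and $\preceq$ for the order of self-adjoint operators. The $k$-th largest eigenvalue of $A$ is $\lambda_k(A)$, and $A+\rho$ means $A+\rho I$.

### 2.2 Data generating process

#### 2.2.1 Curves

Fix $L\ge1$ and $\alpha\in(0,1)$.

**(A1)** The curves $\mathcal X,\mathcal X_1,\dots,\mathcal X_T$ are i.i.d., and $\operatorname{Var}X^{(d)}(v)\le L$ for all $d,v$. Every $V$ in the closed linear span of the $X^{(d)}(v)$ satisfies $\|V\|_q\le L\sqrt q\,\|V\|_2$ for $q\ge2$.

**(A2)** $\sum_k\min(\lambda_k,\tau)\le L\tau^{1-\alpha}$ for all $\tau>0$.

Gaussian processes satisfy the moment condition in (A1). Assumption (A2) is equivalent to $\lambda_k=O(k^{-1/\alpha})$. It covers finite and infinite rank and does not restrict the eigenfunctions.

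#### 2.2.2 Missing data

The training target $X_t$ is observed on $O_t$. These sets are deterministic, or independent of the curves and conditioned upon. Let $\phi_1,\dots,\phi_J\ge0$ be smooth functions with $\sum_j\phi_j=1$, supported on intervals $I_1,\dots,I_J$.

**(A3)** For all $j,l\le J$, at least $T/L$ of the sets $O_t$ contain $I_j\cup I_l$.

This is the overlap condition of Kraus (2015), with short intervals in place of points. It does not require any complete curve. For instance, it holds with probability tending to one, for suitable $J$ and $L$, if every curve has one gap of length $1/4$ at a uniformly distributed position.

Fix $u\in M$. Besides $T$, two counts determine the rate:

$$
T_O=\#\{t:O\subseteq O_t\},\qquad T_C=\#\{t:O\cup\{u\}\subseteq O_t\}.
$$

Curves of the second kind are complete for the task at hand. Put $n_O=\max(T_O,1)$ and $n_C=\max(T_C,1)$.

## 3 Reconstruction methodology

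### 3.1 Linear reconstruction operator

The optimal linear reconstruction is the $L^2(P)$-projection of $X(u)$ onto the closure of $\{\langle\beta,W\rangle:\beta\in\mathcal H\}$. It is given by

$$
\mathcal L(u)=\sum_{k:\lambda_k>0}\xi^O_k\,\tilde\varphi_k(u),\qquad \tilde\varphi_k(u)=E[X(u)\xi^O_k]/\lambda_k ;
$$

see Kneip and Liebl (2020). We measure its regularity by an exponent $\theta\in(0,1]$.

**(A4)** For all $\tau\in(0,1]$,
$$
\min_{\beta\in\mathcal H}\Big\{E\big(\mathcal L(u)-\langle\beta,W\rangle\big)^2+\tau\|\beta\|^2\Big\}\le L\tau^\theta .
$$

The minimizer is $\beta_\tau=(\Gamma+\tau)^{-1}c$, where $c=E[X(u)W]$. The case $\theta=1$ corresponds to a square integrable slope, as in Kraus (2015). Smaller values admit unbounded operators. Brownian motion observed on $[0,1/2]$ has $\alpha=\theta=1/2$.

The loss of an estimator is

$$
\mathcal R(\widehat{\mathcal L})=E\big[(\widehat{\mathcal L}(u)-\mathcal L(u))^2\mid\text{training data}\big].
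$$

For a linear reconstruction, this is the excess mean squared error over $\mathcal L(u)$.

### 3.2 Estimation

We split the sample into four folds. List first the curves counted by $T_C$, then the remaining ones counted by $T_O$, and then the rest. Within these three groups, sort the curves by the collection of intervals $I_j$ that they cover. Deal the list to the folds in rotation.

Within a fold, let $\operatorname{ave}_{jl}$, $\operatorname{ave}_O$ and $\operatorname{ave}_C$ average over the curves that cover $I_j\cup I_l$, $O$ and $O\cup\{u\}$, respectively. Empty averages are zero. Let $\Phi_j$ be multiplication by $\phi_j$, and define

$$
\begin{aligned}
\Gamma_P&=\sum_{j,l}\operatorname{ave}_{jl}\,(\Phi_jW_t)\otimes(\Phi_lW_t), &\qquad \Gamma_O&=\operatorname{ave}_O\,W_t\otimes W_t,\\
c_P&=\sum_{j,l}\operatorname{ave}_{jl}\,\phi_l(u)X_t(u)\,\Phi_jW_t, & c_C&=\operatorname{ave}_C\,X_t(u)W_t .
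\end{aligned}
$$

The pairwise estimator $\Gamma_P$ uses many curves, but its fluctuations are governed by

$$
\Delta=\sum_j\Phi_j\Gamma\Phi_j
$$

instead of $\Gamma$. These operators differ greatly in directions where large contributions from different parts of the curve cancel. The idea is to learn those directions and to use $\Gamma_O$ and $c_C$ for them.

The tuning parameters are $\rho\in(0,1]$ and a small $\epsilon>0$. Set $m=\lfloor4\epsilon n_O\rfloor$ and $\Sigma=\Gamma+\rho$.

**Step 1.** From fold 1, compute $\widehat\Delta=\sum_j\operatorname{ave}_{jj}(\Phi_jW_t)\otimes(\Phi_jW_t)$. Let $Q$ be the projection onto the orthogonal complement of its leading $m$ eigenvectors.

**Step 2.** Compute $\Sigma_P=\Gamma_P+\rho$ from fold 2 and $\Sigma_O=\Gamma_O+\rho$ from fold 3. If $m\ge\rho^{-\alpha}$, let $S=\Sigma_O$. Otherwise, let

$$
\Pi=(Q\Sigma_PQ)^{-1}Q\Sigma_P,\qquad S=\Pi^*\Sigma_P\Pi+(I-\Pi)^*\Sigma_O(I-\Pi), \tag{2}
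$$

with the inverse taken on the range of $Q$. For operators and vectors, write $\bar A=S^{-1/2}AS^{-1/2}$ and $\bar f=S^{-1/2}f$.

**Step 3.** Let $K=S^{-1/2}\widehat\Delta S^{-1/2}$. Denote by $E_0$ its spectral projection for $[0,1]$, and by $E_i$, $i\ge1$, the one for $(2^{i-1},2^i]$.

**Step 4.** Put $\ell_O=\lfloor\log_2(T/n_O)\rfloor$ and $\ell_C=\lfloor\log_2(T/n_C)\rfloor$. From fold 4, compute

$$
G=\sum_{i+j\le\ell_O}E_i\bar\Gamma_PE_j+\sum_{i+j>\ell_O}E_i\bar\Gamma_OE_j,\qquad
g=\sum_{i\le\ell_C}E_i\bar c_P+\sum_{i>\ell_C}E_i\bar c_C .
$$

The estimator is

$$
\widehat{\mathcal L}(u)=\langle\widehat\beta,W\rangle,\qquad \widehat\beta=S^{-1/2}(G+\rho S^{-1})^{-1}g . \tag{3}
$$

We set it to zero if an inverse or a square root fails to exist.

**Remark.**

- The pilot $S$ approximates $\Sigma$ within a constant factor. After whitening by $S$, a covariance between levels $i$ and $j$ is estimated with variance $O(2^{i+j}/T)$ by $\Gamma_P$ and $O(1/n_O)$ by $\Gamma_O$. Step 4 selects the smaller bound.
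- Formula (2) estimates a regression and its residual covariance from different curves. This device goes back to Anderson (1957).
- Every estimated operator is a multiple of the identity plus a finite-rank operator, so (3) needs only matrix computations.

### 3.3 Convergence rates

Let $a=\min(\alpha,\theta)$ and $b=\max(\alpha,\theta)$. Define $\rho_*=\max(\rho_C,\rho_O)$, where

$$
\begin{aligned}
\rho_C&=\min\Big\{T^{-1/(1+\theta)},\ \big(n_C^{1-\alpha}T^\alpha\big)^{-1/(\alpha+\theta)}\Big\},\\
\rho_O&=\min\Big\{\big(n_O^{1/b-1}T\big)^{-1/2},\ \big(n_O^{1-a}T^a\big)^{-1/(\alpha+\theta)}\Big\}.
\end{aligned} \tag{4}
$$

The first quantity reflects the estimation of $c$, and the second that of $\Gamma$. Put $\Lambda=1$ if $\alpha\ne\theta$, and $\Lambda=1+\log(T/n_O)$ if $\alpha=\theta$. In the upper bounds, constants $C$ depend only on $\alpha,\theta,L,D$ and the $\phi_j$.

**Theorem 1.** *Assume (A1)–(A4). Let $\kappa$ exceed a sufficiently large constant, and take $\epsilon=\kappa^{-(\alpha+\theta)}$ and $\kappa\rho_*\le\rho\le1$. There is an event $\mathcal E$, determined by the training data, with $P(\mathcal E)\ge1-C\sqrt\epsilon$ and*

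$$
\big\|(\widehat{\mathcal L}(u)-\mathcal L(u))\mathbf 1_{\mathcal E}\big\|_q\le Cq^2(\Lambda\rho^\theta)^{1/2},\qquad q\ge2 .
$$

*In particular, for each $\eta>0$ there are constants $\kappa$ and $C_\eta$ such that, with $\rho=\kappa\rho_*$ and $T$ large,*

$$
P\big(\mathcal R(\widehat{\mathcal L})>C_\eta\,\Lambda\,\rho_*^\theta\big)\le\eta .
$$

Section 4 shows that $\rho_*^\theta$ cannot be improved. The following cases illustrate (4).

| Design | Regularity | Rate $\rho_*^\theta$ |
|---|---|---|
| $T_C\asymp T$ | any $\theta$ | $T^{-\theta/(\alpha+\theta)}$ |
| $T_C\ge\sqrt T$ | $\theta=1$ | $(T_C^{1-\alpha}T^\alpha)^{-1/(1+\alpha)}$ |
| $T_C\le\sqrt T$ | $\theta=1$ | $T^{-1/2}$ |
| $1\le T_O=T_C\le T^{\theta/(1+\theta)}$ | $\alpha<\theta<1$ | $T^{-\theta/2}\,T_C^{-(1-\theta)/2}$ |
| $T_O=0$ | any $\theta$ | $T^{-\theta/2}$ |

The first row is the design of Ofner and Hörmann (2023). For regression operators, fewer than $\sqrt T$ complete curves do not change the rate. In the fourth row, any growing number of them does.

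We next give versions for the uniform loss and for noisy measurements on a grid.

**(A5)** $E(X^{(d)}(v)-X^{(d)}(v'))^2\le L|v-v'|$ for all $d,v,v'$.

**(A6)** The set $O$ is a finite union of nondegenerate intervals. On their observation sets, the curves are measured with additive errors at the points of an equispaced grid of size $N$. The error vectors are centered, i.i.d. across curves and independent of the curves. Their linear combinations satisfy the moment condition in (A1), and their covariance matrix has spectral norm at most $L$.

In both corollaries, $T_C$ and $c_C$ refer only to curves observed on all of $[0,1]$.

**Corollary 1.** *In the setting of Theorem 1, let (A4) hold for all $u\in M$ and assume (A5). Then, for the continuous version of $\mathcal L$,*

$$
E\Big[\sup_{u\in M}|\widehat{\mathcal L}(u)-\mathcal L(u)|\,\mathbf 1_{\mathcal E}\Big]\le C\log^2(T)\,(\Lambda\rho^\theta)^{1/2}.
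$$

**Corollary 2.** *Assume (A1)–(A6) and let $N$ be large. Replace each curve by its averages over bins of length $\asymp N^{-1/2}$ whose endpoints include those of $O$ and of the $I_j$. Then the moment bound of Theorem 1 holds for $\max(\kappa\rho_*,N^{-1/2})\le\rho\le1$. The resulting rate is $\Lambda(\rho_*^\theta+N^{-\theta/2})$.*

**Remark.** The term in $N$ is not claimed to be optimal. The tuning uses $\alpha$ and $\theta$, and we do not study data-driven choices. Unlike Ofner and Hörmann (2023), we assume independent curves.

## 4 Minimax lower bound

The lower bound applies to every given design in which the gaps are not negligible. Fix $\delta>0$.

**(A7)** The set $O$ contains an interval of length $\delta$ and has distance at least $\delta$ from $u$. Each $O_t$ that does not contain $O$ misses an interval of length $\delta$ lying in $O$. Each $O_t$ that contains $O$ but not $u$ has distance at least $\delta$ from $u$.

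For example, let $M$ have length $1/10$ and center $u$, and let every incomplete curve have a gap of length $1/4$. Then (A7) holds and $T_O=T_C$. Sets $O_t$ that violate (A7) can be enlarged, which only adds information. The bound then holds with nearly complete curves counted as complete.

**Theorem 2.** *Assume (A7). There are constants $L_0,c_0>0$, depending only on $\delta$, such that for $L\ge L_0$,*

$$
\inf_{\widetilde{\mathcal L}}\ \sup\ P\big(\mathcal R(\widetilde{\mathcal L})\ge c_0\,\rho_*^\theta\big)\ge\frac17 .
$$

*The infimum is over all measurable functions of the training data and $W$. The supremum is over the Gaussian processes satisfying (A1), (A2) and (A4).*

Under (A3) and (A7), the minimax rate is thus exactly $\rho_*^\theta$ if $\alpha\ne\theta$. If $\alpha=\theta$, the two bounds differ by the factor $\Lambda$.

The proof uses a Gaussian form of additive secret sharing (see Karnin et al., 1983). A weak factor is spread over several intervals and hidden by stronger components that sum to zero. A curve that misses one of these intervals reveals little about the factor. For $T_O=0$, the construction has bounded rank. Hence even a factor model with a bounded number of factors does not permit a rate faster than $T^{-\theta/2}$ if its factors may be weak.

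## 5 Processes of Sobolev type

The loss caused by gaps disappears if cancellation between different parts of the curve is excluded.

**Theorem 3.** *Assume (A1)–(A4) and $\Delta\preceq L\Gamma$. Compute $\Gamma_P$ and $c_P$ from the whole sample, and take $\rho=T^{-1/(\alpha+\theta)}$. Then $\widehat{\mathcal L}(u)=\langle(\Gamma_P+\rho)^{-1}c_P,W\rangle$ satisfies*

$$
\mathcal R(\widehat{\mathcal L})=O_p\big(T^{-\theta/(\alpha+\theta)}\big),
$$

*even if $T_O=T_C=0$. The condition $\Delta\preceq L\Gamma$ holds for some $L$ and every $O$ if multiplication by each $\phi_j$ is bounded on the reproducing kernel Hilbert space of $\mathcal X$.*

Smooth functions are bounded multipliers on Sobolev spaces. The theorem therefore covers Brownian motion, its iterated integrals, the Ornstein–Uhlenbeck process and all Matérn processes. It also covers constant linear mixtures of independent copies of any one of them, with the other components serving as covariates.

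# Supplementary material

## A Main proofs

Weyl's inequality gives $\lambda_{J(k-1)+1}(\Delta)\le J\lambda_k$. Hence (A2) implies

$$
\sum_k\min(\lambda_k(\Delta),\tau)\le C\tau^{1-\alpha},\qquad \#\{k:\lambda_k(\Delta)\ge\tau\}\le C\tau^{-\alpha}. \tag{5}
$$

Moreover, $\operatorname{tr}\Delta\le\operatorname{tr}\Gamma\le C$. The proof of Theorem 1 uses (A2), (A4) and (5) only for $\tau\ge\rho$, and it does not use continuity of the paths.

### A.1 Proof of Theorem 1

Put $H=G-\bar\Gamma$ and $v=S^{1/2}\beta_\rho$. The next three lemmas hold under the assumptions of Theorem 1 and are proved in Appendices B and C.

**Lemma 1.** *There is an event $\mathcal E_0$, determined by folds 1–3, with $P(\mathcal E_0)\ge1-C\sqrt\epsilon$, on which*

$$
\tfrac12(\Delta+\rho)\preceq\widehat\Delta+\rho\preceq\tfrac32(\Delta+\rho),\qquad \tfrac16\Sigma\preceq S\preceq6\Sigma . \tag{6}
$$

**Lemma 2.** *Conditionally on folds 1–3, on $\mathcal E_0$, we have $E\|H\|\le C\sqrt\epsilon$.*

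**Lemma 3.** *Conditionally on folds 1–3, on $\mathcal E_0$, we have for $q\ge2$*

$$
\|g-\bar c\|_q^2+\|Hv\|_q^2\le Cq^3\Lambda\rho^\theta .
$$

*Proof of Theorem 1.* Let $\mathcal E=\mathcal E_0\cap\{\|H\|\le1/12\}$. By Lemmas 1 and 2, $P(\mathcal E)\ge1-C\sqrt\epsilon$. We have $G+\rho S^{-1}=\bar\Sigma+H$ and $\bar\Sigma v=\bar c$, and $\bar\Sigma\succeq I/6$ by (6). Therefore, on $\mathcal E$,

$$
S^{1/2}(\widehat\beta-\beta_\rho)=(\bar\Sigma+H)^{-1}(g-\bar c-Hv),\qquad\|(\bar\Sigma+H)^{-1}\|\le12 . \tag{7}
$$

Since $\Gamma\preceq6S$, assumption (A4) gives, on $\mathcal E$,

$$
\mathcal R(\widehat{\mathcal L})^{1/2}\le(L\rho^\theta)^{1/2}+C\big(\|g-\bar c\|+\|Hv\|\big).
$$

Given the training data, (A1) bounds the $L^q$-norm of $\widehat{\mathcal L}(u)-\mathcal L(u)$ by $L\sqrt q\,\mathcal R(\widehat{\mathcal L})^{1/2}$. Lemma 3 now yields the moment bound. The last assertion follows from Markov's inequality, since $\rho_*\le T^{-1/2}$ ensures $\kappa\rho_*\le1$ for large $T$. ∎

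### A.2 Proofs of the corollaries

*Proof of Corollary 1.* The folds and the event $\mathcal E$ now do not depend on $u$. Define $Z(u)=(\widehat{\mathcal L}(u)-\mathcal L(u))\mathbf 1_{\mathcal E}$ for all $u\in[0,1]$.

Projection reduces variance, so (A1) and (A5) give $\|\mathcal L(u)-\mathcal L(u')\|_4\le C|u-u'|^{1/2}$. They give the same bound for the increments of $c_P$ and $c_C$. On $\mathcal E$, the linear map $(c_P,c_C)\mapsto\widehat\beta$ has norm at most $C/\rho$. Hence

$$
\|Z(u)-Z(u')\|_4\le C\rho^{-1}|u-u'|^{1/2}.
$$

By Kolmogorov's continuity criterion, the Hölder seminorm of $Z$ of order $1/5$ has expectation at most $C/\rho$.

Take a $\rho^{10}$-net of $M$ with at most $C\rho^{-10}$ points. Replacing the supremum by the maximum over the net costs at most $C\rho$ in expectation. Theorem 1 with $q=2+\log(1/\rho)$ bounds the expected maximum by $Cq^2(\Lambda\rho^\theta)^{1/2}$. Finally, $q\le C\log T$ by (12) below. ∎

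*Proof of Corollary 2.* Mark the binned quantities by a tilde. By the choice of bins, all averages in Section 3.2 are observable. The binned curves satisfy (A1) with a larger constant. By (A5) and (A6),

$$
\sup_{d,v}E\big(\tilde X^{(d)}(v)-X^{(d)}(v)\big)^2\le CN^{-1/2}\le C\rho .
$$

Thus $\tilde\Gamma\preceq2\Gamma+\Gamma'$ for a positive operator $\Gamma'$ with trace at most $C\rho$. By Weyl's inequality, $\tilde\Gamma$ satisfies (A2) for $\tau\ge\rho$, with a larger constant.

The residual $X(u)-\mathcal L(u)$ is uncorrelated with $\tilde W$. The optimal reconstruction $\tilde{\mathcal L}(u)$ for the binned process is therefore the projection of $V=\mathcal L(u)+\tilde X(u)-X(u)$. For $\rho\le\tau\le1$,

$$
E\big(\tilde{\mathcal L}(u)-\langle\beta_\tau,\tilde W\rangle\big)^2\le E\big(V-\langle\beta_\tau,\tilde W\rangle\big)^2\le C\big(\tau^\theta+\rho+\rho\|\beta_\tau\|^2\big)\le C\tau^\theta .
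$$

This gives (A4) for the binned process and $\tau\ge\rho$. With $\tau=\rho$, it also gives $E(\tilde{\mathcal L}(u)-\mathcal L(u))^2\le C\rho^\theta$. Apply Theorem 1 to the binned curves, and the moment condition to $\tilde{\mathcal L}(u)-\mathcal L(u)$. ∎

### A.3 Proof of Theorem 2

We prove the bounds for $\rho_O$ and $\rho_C$ in parallel, and call them cases O and C. Let $n=n_O$ or $n=n_C$ accordingly. In this proof, constants depend only on $\delta$.

*Scales.* We choose $\rho\le1$, at least as large as $\rho_O$ or $\rho_C$ respectively, and $x,y\in[1,1/\rho]$ such that

$$
n+T\rho^2xy\le2x^\alpha y^\theta . \tag{8}
$$

In case O, rename $x,y$ as $z_a,z_b$ in such a way that $x^\alpha y^\theta=z_a^az_b^b$.

- If $n\le T^{b/(1+b)}$, take $\rho=(n^{1/b-1}T)^{-1/2}$, $z_a=1$ and $z_b=n^{1/b}$.
- Otherwise, take $\rho=(n^{1-a}T^a)^{-1/(a+b)}$, $z_a=n/(T\rho)$ and $z_b=1/\rho$.

Both choices give $x^\alpha y^\theta=T\rho^2xy=n$. In case C, always take $y=1/\rho$.

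- If $n\le T^{\theta/(1+\theta)}$, take $\rho=T^{-1/(1+\theta)}$ and $x=1$.
- Otherwise, take $\rho=(n^{1-\alpha}T^\alpha)^{-1/(\alpha+\theta)}$ and $x=n/(T\rho)$.

Here $x^\alpha y^\theta=T\rho^2xy\ge n$. In all four situations, the condition on $n$ together with $1\le n\le T$ ensures $x,y\in[1,1/\rho]$.

*Construction.* Let $B_1,\dots,B_R$ be the intervals of the form $((r-1)\delta/3,r\delta/3)$ that lie in $O$. Then $2\le R\le3/\delta$, and every curve that does not cover $O$ misses some $B_r$ entirely.

Put $p=\lfloor x^\alpha\rfloor$. Let $\psi_{r0},\dots,\psi_{rp}$ be orthonormal sine functions on $B_r$, extended continuously by zero. Let $\chi:[0,1]\to[0,1]$ be continuous, equal to one at $u$, and zero at distance $\delta$ or more from $u$. Define

$$
(\mu_0,\sigma_0)=(1,\rho y),\qquad(\mu_k,\sigma_k)=(1/x,\rho)\quad(1\le k\le p),
$$

so that $\sigma_k\le\mu_k$. Set the covariates to zero and let

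$$
X=Y\chi+\sum_{k=0}^p\sum_{r=1}^R\Big(\sqrt{\mu_k}\,\eta_{rk}+\sqrt{\sigma_k/R}\;\xi_k\Big)\psi_{rk}.
$$

The vectors $(\eta_{rk})_{r\le R}$ are independent with law $N(0,I-\mathbf 1\mathbf 1'/R)$, so each of them sums to zero. They are independent of the centered Gaussian vector $(Y,\xi_0,\dots,\xi_p)$, whose components have variance one.

Let $\gamma=c_1(py^\theta)^{-1/2}$, where $c_1\le1/4$ is a small constant. For $\omega\in\{\pm1\}^p$ and $1\le k\le p$, the only nonzero correlations are

$$
\begin{aligned}
\text{case O:}&\quad E[\xi_0\xi_k]=\gamma\omega_k,\qquad E[Y\xi_0]=\tfrac14\sigma_0^{\theta/2};\\
\text{case C:}&\quad E[Y\xi_k]=\gamma\omega_k .
\end{aligned}
$$

Since $p\gamma^2\le c_1^2$, the correlation matrix has its eigenvalues in $[1/2,3/2]$.

The observed part $W$ determines $\xi_k=\langle W,\sum_r\psi_{rk}\rangle/\sqrt{R\sigma_k}$. Thus $\mathcal L_\omega(u)=E[Y\mid\xi_0,\dots,\xi_p]$, which equals

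$$
\frac{\sigma_0^{\theta/2}}{4(1-p\gamma^2)}\Big(\xi_0-\gamma\sum_{k\ge1}\omega_k\xi_k\Big)\ \text{ in case O},\qquad\gamma\sum_{k\ge1}\omega_k\xi_k\ \text{ in case C}.
$$

In both cases, the part that depends on $\omega$ is $\nu\sum_{k\ge1}\omega_k\xi_k$, where $p\nu^2\asymp c_1^2\rho^\theta$.

*The assumptions hold.* We have $\Gamma\preceq\frac32\sum_{r,k}\mu_k\,\psi_{rk}\otimes\psi_{rk}$. The variance function is therefore at most $C(1+p/x)\le C$, and

$$
\sum_k\min(\lambda_k,\tau)\le C\big[\min(1,\tau)+x^\alpha\min(1/x,\tau)\big]\le C\tau^{1-\alpha}.
$$

Further, $\mathcal L_\omega(u)$ is a sum of at most two terms $\langle\beta,W\rangle$. Each has variance at most $C\sigma^\theta$ and $\|\beta\|^2\le C\sigma^{\theta-1}$, where $\sigma=\sigma_0$ or $\sigma=\rho$. In (A4), omit such a term if $\sigma\le\tau$ and keep it otherwise. Either choice costs at most $C\tau^\theta$.

*Information in the sample.* Consider centered Gaussian laws with covariances $A,B\succeq I/2$. Their Kullback–Leibler divergence is at most its symmetrization, which is

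$$
\tfrac12\operatorname{tr}\big(A^{-1}(A-B)B^{-1}(A-B)\big)\le2\|A-B\|_{\rm HS}^2 . \tag{9}
$$

Let $\omega$ and $\omega'$ differ only in coordinate $k$. By (9), any one curve contributes a divergence of at most $C\gamma^2$. In case C, a curve that covers $O$ but not $u$ does not see $Y$ and contributes nothing.

Now consider a curve that misses $B_r$. It reveals at most $Y$ and the coefficients of the $\psi_{r'j}$ with $r'\ne r$. For each $j$, the contrasts among these $R-1$ coefficients have a law free of $\omega$. They are independent of $Y$ and of the sums of the coefficients. Since $\sum_{r'\ne r}\eta_{r'j}=-\eta_{rj}$, the $j$-th sum is a fixed multiple of

$$
\zeta_j+s_j\xi_j,\qquad s_j^2=(R-1)\sigma_j/\mu_j ,
$$

where the $\zeta_j$ are independent standard normal variables, independent of $(Y,\xi_0,\dots,\xi_p)$.

The covariance of $(Y,(\zeta_j+s_j\xi_j)_j)$ is at least $I/2$. Changing $\omega_k$ alters two of its entries, by $2\gamma s_0s_k$ in case O and by $2\gamma s_k$ in case C. Recall that $\rho y=1$ in case C. In both cases, (9) bounds the divergence by $C\gamma^2\rho^2xy$. By (8), the divergence of the whole sample is at most

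$$
C\gamma^2(n+T\rho^2xy)\le Cc_1^2 .
$$

For small $c_1$, neighboring hypotheses thus have total variation distance at most $1/2$. Let $d_H$ be the Hamming distance. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) states that in this situation every estimator $\widehat\omega$ satisfies $\max_\omega E_\omega d_H(\widehat\omega,\omega)\ge p/4$. As $d_H\le p$, there is an $\omega$ with

$$
P_\omega\big(d_H(\widehat\omega,\omega)\ge p/8\big)\ge1/7 . \tag{10}
$$

*Separation.* Let $P^W_\omega$ be the law of $W$. For arbitrary $\omega,\omega'$, (9) and Pinsker's inequality bound the total variation distance between $P^W_\omega$ and $P^W_{\omega'}$ by $C\sqrt p\,\gamma$. This is at most $0.1$ if $c_1$ is small.

The difference $\mathcal L_\omega(u)-\mathcal L_{\omega'}(u)$ is centered normal with variance $4\nu^2d_H(\omega,\omega')$. Its square is at least $\nu^2d_H(\omega,\omega')$ with probability at least $0.6$. For a function $f$ of $W$, let $\mathcal R_\omega(f)=\int(f-\mathcal L_\omega(u))^2\,dP^W_\omega$. Then

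$$
\mathcal R_\omega(f)+\mathcal R_{\omega'}(f)\ge\frac12\int\big(\mathcal L_\omega(u)-\mathcal L_{\omega'}(u)\big)^2\,d(P^W_\omega\wedge P^W_{\omega'})\ge\frac{\nu^2}4\,d_H(\omega,\omega').
$$

Given $\widetilde{\mathcal L}$, let $\widehat\omega$ minimize $\omega'\mapsto\mathcal R_{\omega'}(\widetilde{\mathcal L})$. Then $\mathcal R_\omega(\widetilde{\mathcal L})\ge\nu^2d_H(\widehat\omega,\omega)/8$. By (10), for some $\omega$ the loss is at least $p\nu^2/64\ge c_0\rho^\theta$ with probability at least $1/7$. ∎

### A.4 Proof of Theorem 3

Let $F=\Sigma^{-1/2}$. Since $\Delta\preceq L\Gamma$,

$$
\|F\Delta F\|\le L,\qquad\operatorname{tr}(F\Delta F)\le C\rho^{-\alpha},\qquad\langle\beta_\rho,\Delta\beta_\rho\rangle\le L\operatorname{Var}X(u)\le C .
$$

Also $\rho^{-\alpha}/T=\rho^\theta$. By Lemma 6 below, each of

$$
\|F(\Gamma_P-\Gamma)F\|,\qquad\|F(c_P-c)\|,\qquad\|F(\Gamma_P-\Gamma)\beta_\rho\|
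$$

is $O_p(\rho^{\theta/2})$. The identity (7), with $S=\Sigma$, $G=\bar\Gamma_P$ and $g=\bar c_P$, together with (A4) gives the rate.

For the last assertion, take $\beta\in\mathcal H$ whose first component vanishes on $M$. This loses no generality. Let $\mathcal B$ be the unit ball of the reproducing kernel Hilbert space, and let $C_j$ be the multiplier norm of $\phi_j$. Then

$$
\operatorname{Var}\langle\beta,\Phi_jW\rangle=\sup_{f\in\mathcal B}\langle\beta,\phi_jf\rangle^2\le C_j^2\sup_{f\in\mathcal B}\langle\beta,f\rangle^2=C_j^2\operatorname{Var}\langle\beta,W\rangle .
$$

Summing over $j$ completes the proof. ∎

## B Pilot operator: Proof of Lemma 1

Apply Lemma 6(i) to $\widehat\Delta$ with $F_1=F_2=(\Delta+\rho)^{-1/2}$. By (5) and (12), the expected error is at most $C\sqrt\epsilon$. The first half of (6) therefore holds with probability at least $1-C\sqrt\epsilon$. We work on this event, where

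$$
\lambda_k(\widehat\Delta)\le\tfrac32\lambda_k(\Delta)+\tfrac12\rho . \tag{11}
$$

If $m\ge\rho^{-\alpha}$, then $\operatorname{tr}(\Gamma\Sigma^{-1})\le C\epsilon n_O$ and $n_O\ge1/(4\epsilon)$. Lemma 6(i) with $F_1=F_2=\Sigma^{-1/2}$ proves the second half of (6).

Suppose now that $m<\rho^{-\alpha}$, and put $x=\max(m,1)^{1/\alpha}\in[1,1/\rho]$. Since $x^\alpha\ge(m+1)/2>2\epsilon n_O$, Lemma 5 with $y=1$ gives

$$
x^{\alpha-1}\le2\epsilon T\rho^2 .
$$

By (5) and $\rho\le1/x$, we have $\lambda_{m+1}(\Delta)\le C/x$. The first half of (6) and (11) then imply $\|Q\Delta Q\|\le C/x$. Consequently,

$$
\operatorname{tr}(Q\Delta Q)\le\sum_k\min(\lambda_k(\Delta),C/x)\le Cx^{\alpha-1}\le C\epsilon T\rho^2 .
$$

Let $U=\Gamma_P-\Gamma$, computed from fold 2. Lemma 6(ii) yields $E\|QU\|^2\le C\epsilon\rho^2$. So $\|QU\|\le\rho/4$ with probability at least $1-C\epsilon$. On this event, the self-adjoint operator $\Sigma'=\Sigma+QU+(I-Q)UQ$ satisfies

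$$
\tfrac12\Sigma\preceq\Sigma'\preceq\tfrac32\Sigma,\qquad Q\Sigma'=Q\Sigma_P .
$$

Hence $\Pi$ is well defined, and it is the $\Sigma'$-orthogonal projection onto the range of $Q$. It follows that

$$
\Sigma'=\Pi^*\Sigma_P\Pi+(I-\Pi)^*\Sigma'(I-\Pi).
$$

If $m=0$, then $S=\Sigma'$ and we are done. Otherwise $n_O\ge1/(4\epsilon)$. The range of $I-\Pi$ has dimension $m\le4\epsilon n_O$ and is independent of fold 3. Apply Lemma 6(i) in a $\Sigma$-orthonormal basis of this range. With probability at least $1-C\sqrt\epsilon$, the quadratic form of $\Sigma_O$ on the range lies between $1/2$ and $3/2$ times that of $\Sigma$. It then lies between $1/3$ and $3$ times that of $\Sigma'$. Comparing the last display with (2) gives $\Sigma'/3\preceq S\preceq3\Sigma'$, and (6) follows. ∎

## C Spectral levels: Proofs of Lemmas 2 and 3

Condition on folds 1–3 and assume $\mathcal E_0$. By (6),

$$
\bar\Gamma\preceq6I,\qquad\bar\Delta\preceq2K+12I,\qquad\|K\|\le C/\rho .
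$$

Choose an integer $h\ge0$ with $2^h\asymp1/\rho$ such that $E_i=0$ for $i>h$. Put $x_i=2^{h-i}\asymp(2^i\rho)^{-1}$. Symbols such as $E_{\le i}$ denote sums of the projections. For $0\le i,j\le h$, Lemma 5 at $x=\min(x_i,1/\rho)$ and $y=\min(x_j,1/\rho)$ gives

$$
x_i^\alpha x_j^\theta\min\Big(\frac1{n_O},\frac{2^{i+j}}T\Big)\le C\epsilon,\qquad
x_i^\alpha\min\Big(\frac1{n_C},\frac{2^i}T\Big)\le C\epsilon\rho^\theta . \tag{$*$}
$$

In particular, $\Gamma_O$ enters $G$ only if $n_O\ge1/(C\epsilon)\ge4$, and $c_C$ enters $g$ only if $n_C\ge4$. Lemma 6 is therefore applicable whenever it is needed.

**Lemma 4.** *We have $\|v\|\le C$, and for $0\le i\le h$:*

1. $\operatorname{tr}(E_{\ge i}\bar\Gamma E_{\ge i})\le Cx_i^\alpha$;
2. $E_{\le i}\bar\Delta E_{\le i}$ *has norm at most $C2^i$ and trace at most $C2^ix_i^\alpha$*;
3. $\|E_{>i}v\|^2\le C2^{-i\theta}$ *and* $\langle E_{\le i}v,\bar\Delta E_{\le i}v\rangle\le C2^{i(1-\theta)}$.

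*Proof.* (1) For $i<6$, use $\operatorname{tr}\bar\Gamma\le6\operatorname{tr}(\Gamma\Sigma^{-1})\le C\rho^{-\alpha}$. By (11), $\lambda_k(K)\le9\lambda_k(\Delta)/\rho+3$. For $i\ge6$, the inequality $\lambda_k(K)>2^{i-1}$ thus forces $\lambda_k(\Delta)\ge2^i\rho/36$. By (5), the rank of $E_{\ge i}$ is at most $Cx_i^\alpha$.

(2) The norm bound follows from $\bar\Delta\preceq2K+12I$. The $k$-th eigenvalue is then at most $C\min(2^i,\lambda_k(\Delta)/\rho)$. Sum over $k$ and use (5) with $\tau=2^i\rho$.

(3) Let $\tau=\max(2^{-i},\rho)\asymp2^{-i}$ and $v'=S^{1/2}\beta_\tau$. Assumption (A4), applied at $\rho$ and at $\tau$, gives

$$
\|v-v'\|^2\le6\langle\beta_\rho-\beta_\tau,\Sigma(\beta_\rho-\beta_\tau)\rangle\le C\tau^\theta,
$$

$$
\langle v',(K+I)v'\rangle=\langle\beta_\tau,(\widehat\Delta+S)\beta_\tau\rangle\le C\|\beta_\tau\|^2\le C\tau^{\theta-1}.
$$

We have $K\succeq2^iI$ on the range of $E_{>i}$, and $K\preceq2^iI$ on the range of $E_{\le i}$. Both claims follow by writing $v=v'+(v-v')$. For $i=0$, the two displays also give $\|v\|\le C$. ∎

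Write $\ell=\ell_O$, $j_i=\min(\ell-i,h)$, $H_P=\bar\Gamma_P-\bar\Gamma$ and $H_O=\bar\Gamma_O-\bar\Gamma$. Then

$$
H=\sum_{i+j\le\ell}E_iH_PE_j+\sum_{i+j>\ell}E_iH_OE_j .
$$

*Proof of Lemma 2.* For $0\le i\le h$, let $w_i=x_i^\alpha\min(1/n_O,2^{i+h}/T)$. By $(*)$ with $j=h$, we have $w_i\le C\epsilon$. This sequence is the minimum of two geometric sequences with ratios $2^{-\alpha}<1$ and $2^{1-\alpha}>1$. Hence $\sum_i\sqrt{w_i}\le C\sqrt\epsilon$.

Group the blocks of $H$ by their smaller index $i$. Up to adjoints, the pairwise blocks in group $i$ form two operators $E_iH_PF$, where $F\preceq E_{\le j_i}$ is a projection. They occur only if $j_i\ge i$. By (12), $x_i^\alpha\le CT$. Lemma 4(2) and Lemma 6(i) therefore give

$$
E\|E_iH_PF\|\le C\big(2^{i+j_i}x_i^\alpha/T\big)^{1/2}\le C\sqrt{w_i}.
$$

The other blocks in group $i$ likewise form two operators $E_iH_OF$, with $F\preceq E_{\ge i}$. They vanish unless $i+h>\ell$, in which case $w_i=x_i^\alpha/n_O$. Lemma 4(1) and Lemma 6(i) give $E\|E_iH_OF\|\le C\sqrt{w_i}$. Summing over $i$ proves the lemma. ∎

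*Proof of Lemma 3.* By Minkowski's inequality, $\|Z\|_q^2\le\sum_i\|E_iZ\|_q^2$ for every random element $Z$ of $\mathcal H$. Lemmas 4 and 6(iii) give

$$
\|E_i(g-\bar c)\|_q^2\le Cq^3x_i^\alpha\min(1/n_C,2^i/T).
$$

This is again the minimum of an increasing and a decreasing geometric sequence. By $(*)$, its sum is at most $Cq^3\rho^\theta$.

For $i\le\min(\ell,h)$, we have

$$
E_iHv=E_iH_PE_{\le j_i}v+E_iH_OE_{>j_i}v .
$$

Put $\pi_i=x_i^\alpha\,2^{-j_i\theta}\,2^{i+j_i}/T$. By Lemmas 4 and 6(ii), the first term has squared $L^q$-norm at most $Cq^3\pi_i$. The second term vanishes unless $j_i=\ell-i$. In that case, its squared norm is at most $Cq^3x_i^\alpha2^{-j_i\theta}/n_O\le Cq^3\pi_i$.

For $\ell<i\le h$, we have $E_iHv=E_iH_Ov$. Its squared norm is at most $Cq^3x_i^\alpha/n_O\le Cq^32^{-\alpha(i-\ell)}\pi_\ell$. Altogether,

$$
\|Hv\|_q^2\le Cq^3\sum_{i\le\min(\ell,h)}\pi_i .
$$

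Since $2^{-j\theta}\asymp\rho^\theta x_j^\theta$ and $2^{i+j_i}/T\le1/n_O$, inequality $(*)$ shows $\pi_i\le C\rho^\theta$. The ratio $\pi_{i+1}/\pi_i$ equals $2^{1-\alpha}$ for $i<\ell-h$, and $2^{\theta-\alpha}$ afterwards. The sum is thus at most $C\rho^\theta$ if $\alpha\ne\theta$, and at most $C(1+\ell)\rho^\theta$ if $\alpha=\theta$. ∎

## D Supplementary lemmas

**Lemma 5.** *Let $\kappa\ge1$, $\kappa\rho_*\le\rho\le1$ and $\epsilon=\kappa^{-(\alpha+\theta)}$. For all $x,y\in[1,1/\rho]$,*

$$
x^\alpha y^\theta\le\epsilon(n_O+T\rho^2xy),\qquad x^\alpha\rho^{-\theta}\le\epsilon(n_C+T\rho x).
$$

*In particular, with $x=1/\rho$ and $y=1$,*

$$
\rho^{-\alpha}\le2\epsilon T . \tag{12}
$$

*Proof.* We use $n+z\ge n^{1-s}z^s$ for $s\in[0,1]$. The choices $s=b$ and $s=a$ give

$$
\frac{x^\alpha y^\theta}{n_O+T\rho^2xy}\le\min\Big\{\frac{\rho^{-2b}}{n_O^{1-b}T^b},\ \frac{\rho^{-(a+b)}}{n_O^{1-a}T^a}\Big\}.
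$$

The choices $s=1$ and $s=\alpha$ give

$$
\frac{x^\alpha\rho^{-\theta}}{n_C+T\rho x}\le\min\Big\{\frac{\rho^{-(1+\theta)}}T,\ \frac{\rho^{-(\alpha+\theta)}}{n_C^{1-\alpha}T^\alpha}\Big\}.
$$

Both $2b$ and $1+\theta$ are at least $\alpha+\theta$. By (4), each minimum is therefore at most $\epsilon$. ∎

Each fold contains at least $T/(4L)-3\cdot2^J$ curves covering any given $I_j\cup I_l$. This is at least $T/(8L)$ for large $T$, and (12) guarantees that $T$ is large when $\kappa$ is. Each fold also contains at least $n_O/8$ curves covering $O$ if $n_O\ge4$, and likewise for $n_C$. The next lemma applies to any fold and to the whole sample.

**Lemma 6.** *Let $F_1,F_2$ be fixed bounded operators from $\mathcal H$ into Hilbert spaces. Let $(U,\Theta,t)$ be one of*

$$
(\Gamma_P-\Gamma,\ \Delta,\ T),\qquad(\widehat\Delta-\Delta,\ \Delta,\ T),\qquad(\Gamma_O-\Gamma,\ \Gamma,\ n_O),
$$

*with $n_O\ge4$ in the last case. Put $A_k=F_k\Theta F_k^*$ and let $q\ge2$.*

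*(i) If $\|A_k\|\le s_k$ and $\operatorname{tr}A_k\le s_kr$ for $k=1,2$, then*
$$
E\|F_1UF_2^*\|\le C\sqrt{s_1s_2}\,\big(\sqrt{r/t}+r/t\big).
$$

*(ii) In the Hilbert–Schmidt norm, $\|F_1UF_2^*\|_q^2\le Cq^3\operatorname{tr}A_1\operatorname{tr}A_2/t$.*

*(iii) $\|F_1(c_P-c)\|_q^2\le Cq^3\operatorname{tr}(F_1\Delta F_1^*)/T$. If $n_C\ge4$, then $\|F_1(c_C-c)\|_q^2\le Cq^3\operatorname{tr}(F_1\Gamma F_1^*)/n_C$.*

*Proof.* The operator $F_1UF_2^*$ is a sum of at most $J^2$ centered averages. Each averages at least $t/C$ independent copies of some $V_1\otimes V_2$, where $V_k$ equals $F_kW$ or $F_k\Phi_jW$ for some $j$. In every case, $V_k$ has covariance at most $A_k$.

For (i), we use Theorem 4 of Koltchinskii and Lounici (2017). Consider $t$ independent copies of a centered Hilbert-valued vector with covariance $A$, whose linear functionals satisfy the moment condition in (A1). The theorem bounds the expected operator norm error of their sample covariance by

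$$
C\big(\sqrt{\|A\|\operatorname{tr}A/t}+\operatorname{tr}A/t\big).
$$

Apply this to $(V_1/\sqrt{s_1},V_2/\sqrt{s_2})$, whose covariance has norm at most $2$ and trace at most $2r$, and take the off-diagonal block.

For (ii), Minkowski's inequality and (A1) give $\|V_k\|_{2q}^2\le Cq\operatorname{tr}A_k$. Hence $\|V_1\otimes V_2\|_q^2\le Cq^2\operatorname{tr}A_1\operatorname{tr}A_2$. By symmetrization and the Kahane–Khintchine inequality, a centered average of $t$ independent copies of a Hilbert-valued $Z$ has squared $L^q$-norm at most $Cq\|Z\|_q^2/t$. This proves (ii).

The same argument with $V_2=\phi_l(u)X(u)$ or $V_2=X(u)$ proves (iii). ∎
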